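\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Itheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\chr}{char}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
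\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\condN}{(\mathrm{N}_p)}
\newcommand{\condF}{(\mathrm{F}_p)}

\begin{document}

\title[Ab-faithfulness for arbitrary fields and valued fields]{Ab-faithfulness of absolute Galois groups of arbitrary fields and of valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 12F10, 12J10; Secondary 20E18, 12G05, 11S20}
\keywords{ab-faithfulness; slimness; absolute Galois groups; formal Hilbert 90; deeply ramified fields; perfectoid fields}

\begin{abstract}
	We characterize the fields whose absolute Galois group is ab-faithful, and we show that ab-faithfulness and slimness are equivalent for the maximal pro-$\ell$ Galois group of any field.
	We then extend Yamaguchi's theorem on discretely valued fields and higher local fields to valued fields of positive residue characteristic and arbitrary rank that are not roughly deeply ramified.
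	The only further hypothesis concerns roots of unity; it is empty in rank one and necessary for Henselian fields.
	In rank one and in positive characteristic, ab-faithfulness persists in all Galois extensions and in all subextensions of Lie extensions and of finite-step solvable extensions.
	Finally, we construct a deeply ramified extension of $\Q_p$ whose absolute Galois group is slim but not ab-faithful.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Following Mochizuki \cite{Moc09}, a profinite group $G$ is called \emph{ab-faithful} when $H/N$ acts faithfully on $N^{\ab}$ for all open subgroups $N\trianglelefteq H$ of $G$.
For a prime $\ell$, let $N(\ell)$ be the maximal pro-$\ell$ quotient of $N$.
If the actions on $N(\ell)^{\ab}$ are already faithful, then $G$ is \emph{$\ell$-ab-faithful}.
Mochizuki observed that the absolute Galois group $G_K$ of a finite extension $K$ of $\Q_p$ is ab-faithful.
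Yamaguchi \cite[Proposition~2.1, Theorems~3.6 and~4.2]{Yam26} proved ab-faithfulness of $G_K$ in three cases:
\begin{enumerate}[(a)]
	\item\label{item:Y-emb} for some prime $p$, all finite split embedding problems over $K$ with elementary abelian $p$-kernel are properly solvable;
	\item\label{item:Y-dvf} $K$ carries a discrete valuation of mixed characteristic;
	\item\label{item:Y-hlf} $K$ is a higher local field of dimension at least one.
\end{enumerate}
An ab-faithful group is \emph{slim}, that is, its open subgroups have trivial centralizers \cite[Remark~1.2]{Moc09}.
There are slim absolute Galois groups that are not ab-faithful \cite[Lemma~6.8]{Yam26}.

Our first theorem determines the relation between the two notions, with no assumption on the field.
An \emph{almost pro-$\ell$-maximal quotient} of a profinite group $H$ is a group $H/\ker(N\to N(\ell))$ with $N$ open and normal in $H$.

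\begin{Itheorem}[{Theorem~\ref{thm:inner} and Corollaries~\ref{cor:slim} and~\ref{cor:criterion}}]
	\label{intro:all}
	Let $K$ be a field.
	\begin{enumerate}[(1)]
		\item For every prime $\ell$ and every finite Galois extension $L/K$, the homomorphisms
		      \begin{equation*}
			      \Gal(L/K)\to\Aut(G_L(\ell)^{\ab}),\qquad \Gal(L/K)\to\Out(G_L(\ell))
		      \end{equation*}
		      have the same kernel.
		\item For every prime $\ell$, the group $G_K(\ell)$ is ab-faithful if and only if it is slim.
		      The group $G_K$ is $\ell$-ab-faithful if and only if all almost pro-$\ell$-maximal quotients of its open subgroups are slim.
		\item The group $G_K$ fails to be ab-faithful if and only if some finite separable extension $F$ of $K$ has a cyclic extension $L$ of prime degree $\ell$ such that
		      \begin{enumerate}[(i)]
			      \item $G_L(q)\to G_F(q)$ is an isomorphism for every prime $q\ne\ell$, and
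			      \item $G_F(\ell)=R\times C$ and $G_L(\ell)=R\times C^\ell$ with $C$ procyclic.
		      \end{enumerate}
		      If $K(\mu_{\ell^\infty})/K$ is infinite, then necessarily $R=1$.
	\end{enumerate}
\end{Itheorem}

When $\mu_\ell\subset F$, the decomposition in (ii) is close to known results.
In that case Min\'a\v{c}--Swallow \cite[Corollary~1]{MS03} relate trivial action on $L^\times/L^{\times\ell}$ to rigid elements, and rigid elements lead to valuations and abelian normal subgroups; see Ware \cite{War92} and Engler--Koenigsmann \cite{EK98}.
Our proof is group-theoretic, and it needs neither roots of unity nor finite generation.
Its main step, Proposition~\ref{prop:center}, concerns the absolutely torsion-free pro-$p$ groups of W\"urfel \cite{Wur85}.

\medskip

We turn to valued fields.
Let $v$ be a nontrivial valuation of arbitrary rank on $K$, with valuation ring $\cO_K$ and residue characteristic $p>0$, and let $\widehat K$ be the completion.
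Kuhlmann--Rzepka \cite{KR23} call $(K,v)$ \emph{roughly deeply ramified} if the Frobenius map of $\cO_{\widehat K}/p\cO_{\widehat K}$ is surjective and $v(p)$ is not the smallest positive value.
In rank one, this means that $\widehat K$ is perfectoid.
If $\chr K=0$, let $\Gamma_0$ be the value group of the valuation ring $\cO_K[1/p]$; it is zero in rank one.
If $\chr K=p$, put $\Gamma_0\coloneqq0$.

\begin{Itheorem}[{Theorem~\ref{thm:valued}}]
	\label{intro:valued}
	Assume that $(K,v)$ is not roughly deeply ramified, and consider the following conditions:
	\begin{enumerate}[(i)]
		\item $K(\mu_{\ell^\infty})/K$ is infinite for every prime $\ell$ with $\Gamma_0\ne\ell\Gamma_0$.
		\item $G_K$ is ab-faithful.
		\item $G_K$ is slim.
	\end{enumerate}
	Then \textup{(i)}$\Rightarrow$\textup{(ii)}$\Rightarrow$\textup{(iii)}.
	If $v$ is Henselian, the three conditions are equivalent.
\end{Itheorem}

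This contains cases~\ref{item:Y-dvf} and~\ref{item:Y-hlf}; see Example~\ref{ex:fields}.
In rank one, discreteness is replaced by the sole requirement that $\widehat K$ is not perfectoid.

The next theorem reaches infinite extensions, including many deeply ramified ones.
A profinite group has \emph{finite rank} if all its closed subgroups can be generated by a bounded number of elements.
Finite groups and compact $\ell$-adic Lie groups are examples.
We call a separable algebraic extension $M/K$ \emph{moderate} if there is a finite tower $K=K_0\subseteq\dots\subseteq K_n=M$ in which each $K_{i+1}/K_i$ is Galois, or lies in a Galois extension of $K_i$ whose group has finite rank or finite derived length.

\begin{Itheorem}[{Corollaries~\ref{cor:embedding} and~\ref{cor:valued-moderate}}]
	\label{intro:moderate}
	Let $p$ be a prime.
	Assume that $K$ satisfies \ref{item:Y-emb} for $p$, or that $K$ has a nontrivial valuation of residue characteristic $p$ which is not roughly deeply ramified and for which $\Gamma_0$ is divisible.
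	Then $G_M$ is $p$-ab-faithful for every moderate extension $M/K$.
	In particular, every closed subnormal subgroup of $G_K$ is $p$-ab-faithful.
\end{Itheorem}

Slimness for discretely valued fields of mixed characteristic and for higher local fields is due to Minamide--Tsujimura \cite{MT22}.
Minamide--Sawada--Tsujimura proved a strong form of slimness for the closed subnormal subgroups of $G_K$ when $K$ is Hilbertian, or Henselian and discretely valued with positive residue characteristic; see \cite[Section~1]{MST26}.
By \cite[Corollary~6.6]{Yam26}, whenever our theorems give ab-faithfulness of an absolute Galois group, its maximal $m$-step solvable quotient is center-free for all $m\ge2$.

The hypothesis on ramification in Theorem~\ref{intro:valued} cannot be dropped.
Proposition~\ref{prop:counterexample} gives two deeply ramified algebraic extensions of $\Q_p$ with the same residue field and the same value group.
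Both have slim absolute Galois groups, and exactly one of these groups is ab-faithful.

\section{Orientations and formal Hilbert~90}
\label{sec:orientations}

Subgroups of profinite groups are closed, and homomorphisms and cochains are continuous.
We write $[g,h]\coloneqq ghg^{-1}h^{-1}$, and $\Phi(P)$ for the Frattini subgroup of $P$.
Throughout, $p$ is a prime.
The following standard facts will be used freely.
\begin{itemize}
	\item If $N$ is open and normal in $G$ with cyclic quotient, then $G$ acts trivially on $N^{\ab}$ if and only if $[N,N]=[G,G]$.
	\item The kernel of $G\to G(p)$ has no nontrivial pro-$p$ quotient.
	      Hence, if a subgroup $H$ contains this kernel, then $H(p)$ is the image of $H$ in $G(p)$.
	\item (Burnside) If a profinite group of order prime to $p$ acts on a pro-$p$ group $P$, and acts trivially on $P/\Phi(P)$, then it acts trivially on $P$.
	\item It suffices to test ab-faithfulness, or $p$-ab-faithfulness, on pairs $N\trianglelefteq H$ of prime index \cite[Lemma~1.2]{Yam26}.
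\end{itemize}

\begin{definition}
	A \emph{$p$-orientation} of a profinite group $G$ will mean a homomorphism $\theta\colon G\to1+p\Z_p$.
	Let $T$ be the module $\Z_p$ on which $G$ acts through $\theta$.
	We say that $(G,\theta)$ satisfies \emph{formal Hilbert~90} if, for every open subgroup $H$, every homomorphism $H\to\F_p$ is the reduction of a cocycle $H\to T$.
\end{definition}

By \cite[Lemma~2.3]{MS25}, this agrees with the usual definition in terms of the modules $T/p^nT$.
For a field $K$, define a $p$-orientation $\theta_p$ of $G_K$ as follows.
If $\chr K=p$, put $\theta_p\coloneqq1$.
Otherwise, factor the $p$-adic cyclotomic character as $\omega\theta_p$, where $\omega^{p-1}=1$ and $\theta_p$ takes values in $1+p\Z_p$.

\begin{lemma}
	\label{lem:H90}
	\leavevmode
	\begin{enumerate}[(1)]
		\item For every field $K$, the pair $(G_K,\theta_p)$ satisfies formal Hilbert~90.
		\item If $(G,\theta)$ satisfies formal Hilbert~90, then so does $(H(p),\theta)$ for every open subgroup $H$.
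		\item If $G$ is pro-$p$ and $(G,1)$ satisfies formal Hilbert~90, then $G$ is \emph{absolutely torsion-free}, that is, every closed subgroup of $G$ has torsion-free abelianization.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(1) If $\chr K=p$, this follows from $\operatorname{cd}_pG_K\le1$ \cite[Corollary~6.1.3]{NSW08}.
	Otherwise, let $F/K$ be finite and separable.
	Over $F(\mu_p)$ we have $T\simeq\Z_p(1)$, so every class lifts by Kummer theory.
	Since $[F(\mu_p):F]$ is prime to $p$, corestriction gives the assertion over $F$.

	(2) A cocycle $c$ defines a homomorphism $(c,\theta)$ to the pro-$p$ group $\Z_p\rtimes(1+p\Z_p)$.
	It therefore factors through the maximal pro-$p$ quotient.

	(3) Let $H$ be open.
	In the Pontryagin dual of $H^{\ab}$, every element of order $p$ lies in a divisible subgroup.
	Hence this dual is divisible, and $H^{\ab}$ is torsion-free.
	The abelianization of a closed subgroup is the inverse limit of those of the open subgroups containing it.
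\end{proof}

The next lemma settles the case of a nontrivial orientation.
It uses the affine quotients that appear in the theory of Kummerian pairs \cite{EQ19}.

\begin{lemma}
	\label{lem:nontrivial-orientation}
	Let $G$ be a pro-$p$ group with a $p$-orientation $\theta\ne1$ satisfying formal Hilbert~90.
	If $[N,N]=[G,G]$ for some subgroup $N$ of index $p$, then $G$ is procyclic.
\end{lemma}

\begin{proof}
	Let $s\ge1$ be maximal with $\theta\equiv1\pmod{p^s}$.
	The reduction $\eta$ of $(\theta-1)/p^s$ is a nonzero homomorphism $G\to\F_p$.
	Assume that $G$ is not procyclic.
	Then there is a homomorphism $\psi\colon G\to\F_p$, independent of $\eta$, such that the span of $\eta$ and $\psi$ contains a homomorphism with kernel $N$.
	Lift $\psi$ to a cocycle $c\colon G\to T$.
	The restriction of $c$ to $[G,G]$ is a homomorphism, and
	\begin{equation*}
		c([g,h])=(\theta(g)-1)c(h)-(\theta(h)-1)c(g)\equiv p^s\bigl(\eta(g)\psi(h)-\eta(h)\psi(g)\bigr)\pmod{p^{s+1}}.
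	\end{equation*}
	The homomorphisms $\eta$ and $\psi$ are dependent on $N$ and independent on $G$.
	Hence $c([N,N])\subseteq p^{s+1}T$ and $c([G,G])\not\subseteq p^{s+1}T$, a contradiction.
\end{proof}

\section{Ab-faithfulness and centers of pro-\texorpdfstring{$p$}{p} groups}
\label{sec:centers}

In this section, we treat the trivial orientation and prove Theorem~\ref{intro:all}.
We begin with linear algebra.

\begin{lemma}
	\label{lem:linear-algebra}
	Let $H$ be an $\F_p$-vector space, $Q$ a subspace of $\bigwedge^2H$, and $\tau\colon Q\to H$ a linear map.
	For $\phi\in H$, put $\phi^\perp\coloneqq\{\alpha\in H:\phi\wedge\alpha\in Q\}$, and write $\{\phi,\alpha\}\coloneqq\tau(\phi\wedge\alpha)$ for $\alpha\in\phi^\perp$.
	Assume that the following hold for every $\phi\ne0$:
	\begin{enumerate}[(i)]
		\item\label{item:la-stable} The map $\{\phi,\cdot\}$ sends $\phi^\perp$ into itself.
		\item\label{item:la-diagonal} The induced endomorphism $A_\phi$ of $\phi^\perp/\F_p\phi$ satisfies $A_\phi^p=A_\phi$; in other words, it is diagonalizable.
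	\end{enumerate}
	Then every $A_\phi$ is a scalar.
\end{lemma}

\begin{proof}
	Assume that $A_\phi$ is not a scalar, and let $\alpha,\beta\in\phi^\perp$ represent eigenvectors with different eigenvalues.
	Then $\phi,\alpha,\beta$ are independent.
	For a linear form $\xi$ on $H$, we may add the map $u\wedge w\mapsto\xi(u)w-\xi(w)u$ to $\tau$.
	This preserves the hypotheses, since it adds the scalar $\xi(u)$ to $A_u$.
	By choosing $\xi(\phi)$, $\xi(\alpha)$, $\xi(\beta)$ and then rescaling $\phi$, we may assume that
	\begin{equation*}
		\{\phi,\alpha\}=0,\qquad\{\phi,\beta\}=\beta.
	\end{equation*}
	Put $B\coloneqq\F_p\phi+\F_p\alpha$ and $Y\coloneqq\phi^\perp\cap\alpha^\perp\supseteq B$.
	By \ref{item:la-stable}, the element $\{\alpha+\beta,\phi\}=-\beta$ lies in $(\alpha+\beta)^\perp$.
	Hence $\alpha\wedge\beta\in Q$, and $\beta\in Y$.

	We first show that $\{u,Y\}\subseteq Y$ for $u\in B$.
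	For $y\in Y$, the space $E\coloneqq B+\F_py$ satisfies $\bigwedge^2E\subseteq Q$.
	The trilinear map
	\begin{equation*}
		E^3\to\bigl(\textstyle\bigwedge^2H\bigr)/Q,\qquad(u_1,u_2,u_3)\mapsto u_1\wedge\{u_2,u_3\},
	\end{equation*}
	vanishes when $u_2=u_3$, and by \ref{item:la-stable} also when $u_1=u_2$.
	Thus it is alternating.
	It vanishes at $(y,\phi,\alpha)$, so it is zero, which proves the claim.

	Since $\{B,B\}=0$, each $u\in B$ induces an endomorphism $S_u$ of $Y/B$.
	It depends linearly on $u$, and $S_u^p=S_u$ by \ref{item:la-diagonal}.
	Such endomorphisms commute; we recall the argument, which is a finite-field version of the Motzkin--Taussky theorem.
	The polynomial $(S_\phi+XS_\alpha)^p-S_\phi-X^pS_\alpha$ has degree less than $p$ and vanishes on $\F_p$, so it is zero.
	Hence $S_\phi+XS_\alpha$ commutes with $S_\phi+X^pS_\alpha$, which gives $(X^p-X)(S_\phi S_\alpha-S_\alpha S_\phi)=0$.

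	The $1$-eigenspace of $S_\phi$ contains the nonzero class of $\beta$.
	It therefore contains an eigenvector of $S_\alpha$, represented by some $y\in Y\setminus B$.
	After subtracting a multiple of $\phi$ from $\alpha$, we have $\{\alpha,y\}\in B$.
	After replacing $y$ by $\{\phi,y\}\in y+B$, we also have $\{\phi,y\}=y$.
	Now $A_\alpha^2y=0$, and hence $A_\alpha y=0$ by \ref{item:la-diagonal}.
	Thus $\{\alpha,y\}=e\alpha$ for some $e\in\F_p$.

	Finally, put $u\coloneqq\alpha+y-e\phi$.
	Then $\phi,\alpha\in u^\perp$, with $\{u,\phi\}=-y$ and $\{u,\alpha\}=-e\alpha$.
	In $u^\perp/\F_pu$, we obtain
	\begin{equation*}
		(A_u+e)\phi=e\phi-y=\alpha\ne0,\qquad(A_u+e)\alpha=0.
	\end{equation*}
	Hence $A_u$ is not diagonalizable, contrary to \ref{item:la-diagonal}.
\end{proof}

We apply this to the dual of the Johnson homomorphism of an automorphism.

\begin{lemma}
	\label{lem:one-step}
	Let $G=R\rtimes\langle z\rangle$ be an absolutely torsion-free pro-$p$ group with $\langle z\rangle\simeq\Z_p$.
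	Assume that $z$ acts trivially on $R^{\ab}$.
	Then, for every subgroup $S$ of index $p$ in $R$, some element of $zR$ acts trivially on $S^{\ab}$.
\end{lemma}

\begin{proof}
	Put $R'\coloneqq[R,R]$, $\mathfrak g\coloneqq R'/(R')^p[R,R']$, and $H\coloneqq\Hom(R,\F_p)$.
	Identify $\bigwedge^2H$ with the space of continuous alternating forms on $R/\Phi(R)$ by
	\begin{equation*}
		(\alpha\wedge\beta)(r,r')=\alpha(r)\beta(r')-\alpha(r')\beta(r).
	\end{equation*}
	Composition with the commutator map embeds $Q\coloneqq\Hom(\mathfrak g,\F_p)$ into $\bigwedge^2H$.
	The map $r\mapsto[z,r]$ defines a homomorphism $R\to\mathfrak g$; let $\tau\colon Q\to H$ be its dual.
	We verify the hypotheses of Lemma~\ref{lem:linear-algebra}.

	Let $0\ne\phi\in H$, put $S\coloneqq\ker\phi$, and choose $x\in R$ with $\phi(x)=1$.
	The subgroup $S$ contains $[G,G]=R'$.
	Thus $x$ and $z$ act on $A\coloneqq S^{\ab}$, written additively, and their actions commute.
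	Put
	\begin{equation*}
		M\coloneqq R'/[S,S]=(x-1)A.
	\end{equation*}
	Since $(z-1)A\subseteq M$, we have $(z-1)^pA\subseteq(x-1)^pA\subseteq pA$, and hence $(z^p-1)A\subseteq pA$.
	The group $A/(z^p-1)A$ is a direct factor of $(S\rtimes\langle z^p\rangle)^{\ab}$, so it is torsion-free.
	It follows that $(z^p-1)A=p(z^p-1)A$.
	Therefore $z^p=1$ on $A$.

	The element $1+x+\dots+x^{p-1}$ annihilates $M$.
	Thus $M$ is a compact torsion-free $\Z_p[\zeta]$-module, where $\zeta$ is a primitive $p$-th root of unity acting as $x$.
	Put $\pi\coloneqq\zeta-1$.
	Since $(z-1)M\subseteq\pi M$, there is a unique continuous endomorphism $D$ of $M$ with $\pi D=z-1$.
	We have
	\begin{equation}
		\label{eq:D}
		(z-1)r=D\bigl((x-1)r\bigr)\qquad(r\in A),
	\end{equation}
	because both sides lie in $M$ and agree after multiplication by $\pi$.
	From $z^p=1$, we obtain
	\begin{equation}
		\label{eq:D-polynomial}
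		\prod_{a=0}^{p-1}(D-\varepsilon_a)=0,\qquad\varepsilon_a\coloneqq\frac{\zeta^a-1}{\pi}\equiv a\pmod\pi.
	\end{equation}
	Hence the endomorphism $\bar D$ of $M/\pi M$ induced by $D$ satisfies $\bar D^p=\bar D$.

	The group $M/\pi M$ is the quotient of $\mathfrak g$ by the image of $[S,S]$.
	Its dual consists of the forms in $Q$ that vanish on $S\times S$, that is, of the forms $\phi\wedge\alpha$ with $\alpha\in\phi^\perp$.
	This identifies the dual with $\phi^\perp/\F_p\phi$, and the pairing satisfies $\langle\alpha,(x-1)r\rangle=\alpha(r)$ for $r\in S$.
	By \eqref{eq:D}, for $\alpha\in\phi^\perp$ and $r\in S$, we have
	\begin{equation*}
		\{\phi,\alpha\}(r)=\langle\alpha,(z-1)r\rangle=\langle\bar D^\vee\alpha,(x-1)r\rangle=(\bar D^\vee\alpha)(r).
	\end{equation*}
	An element of $H$ is determined modulo $\F_p\phi$ by its restriction to $S$.
	Thus $\{\phi,\alpha\}\in\phi^\perp$ and $A_\phi=\bar D^\vee$.

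	Since $\phi$ was arbitrary, Lemma~\ref{lem:linear-algebra} applies, and $\bar D$ is a scalar $a\in\{0,\dots,p-1\}$.
	For $b\ne a$, the endomorphism $D-\varepsilon_b$ is a nonzero scalar modulo $\pi$, so it is injective on $M$.
	Hence $D=\varepsilon_a$ by \eqref{eq:D-polynomial}.
	Now \eqref{eq:D} gives $z=x^a$ on $A$, and $zx^{-a}$ is the required element.
\end{proof}

\begin{proposition}
	\label{prop:center}
	Let $G$ be an absolutely torsion-free pro-$p$ group, and let $N$ be a subgroup of index $p$ with $[N,N]=[G,G]$.
	Then $G=R\times C$ and $N=R\times C^p$ for some subgroups $R$ and $C\simeq\Z_p$.
\end{proposition}

\begin{proof}
	Since $G^{\ab}$ is torsion-free, $G\to G/N$ factors through a surjection $G\to\Z_p$.
	Let $R$ be its kernel, and write $G=R\rtimes\langle z_0\rangle$ and $N=R\rtimes\langle z_0^p\rangle$.
	The images of $[G,G]$ and $[N,N]$ in $R^{\ab}$ are $B\coloneqq(z_0-1)R^{\ab}$ and $(1+z_0+\dots+z_0^{p-1})B$.
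	They are equal, so $B=0$ by Nakayama's lemma for compact $\Z_p[[\langle z_0\rangle]]$-modules.

	We claim that, for every open subgroup $S$ of $R$ that is normal in $G$, some element of $z_0R$ acts trivially on both $S^{\ab}$ and $R/S$.
	We use induction on $[R:S]$; the case $S=R$ has just been proved.
	If $S\ne R$, choose $S\subset S_1\subseteq R$ such that $S_1/S$ has order $p$ and is central in $G/S$.
	By induction, some $z_1\in z_0R$ acts trivially on $S_1^{\ab}$ and $R/S_1$.
	Lemma~\ref{lem:one-step}, applied to $S_1\rtimes\langle z_1\rangle$, gives $z\in z_1S_1$ acting trivially on $S^{\ab}$.
	This element still acts trivially on $S_1^{\ab}$ and $R/S_1$.

	Let $r\in R$, and put $c\coloneqq[z,r]\in S_1$ and $U\coloneqq\langle z^p,r,S_1\rangle$.
	The commutator $[z^p,r]$ is a product of $p$ conjugates of $c$ by powers of $z$.
	Hence
	\begin{equation*}
		[z^p,r]\equiv c^p\pmod{[S_1,S_1]}.
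	\end{equation*}
	Thus $c^p\in[U,U]$, and $c\in[U,U]$ because $U^{\ab}$ is torsion-free.
	The same congruence shows that $[z^p,r]\in S$, so $U/S$ is abelian.
	Therefore $c\in S$, and the claim follows.

	The closed sets $\{z\in z_0R:[z,R]\subseteq S\}$ are thus nonempty, and they form a directed family.
	By compactness, some $z\in z_0R$ centralizes $R$.
	Take $C\coloneqq\langle z\rangle$.
\end{proof}

\begin{theorem}
	\label{thm:inner}
	Let $G$ be a profinite group with a $p$-orientation satisfying formal Hilbert~90, for instance the absolute Galois group of a field.
	Let $N$ be an open normal subgroup.
	If $g\in G$ acts trivially on $N(p)^{\ab}$, then it acts on $N(p)$ as an inner automorphism.
\end{theorem}

\begin{proof}
	The prime-to-$p$ part of $\langle g\rangle$ acts trivially on $N(p)$ by Burnside's theorem.
	We may therefore assume that $\langle g\rangle$ is pro-$p$ and that $g\notin N$.
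	Put $P\coloneqq(N\langle g\rangle)(p)$.
	Then $N(p)$ is an open normal subgroup of $P$ with nontrivial cyclic quotient, and $[N(p),N(p)]=[P,P]$.
	The maximal subgroup $P_1$ of $P$ containing $N(p)$ also satisfies $[P_1,P_1]=[P,P]$.
	By Lemmas~\ref{lem:H90} and~\ref{lem:nontrivial-orientation} and Proposition~\ref{prop:center}, the center of $P$ is not contained in $P_1$.
	Hence it maps onto $P/N(p)$, which proves the assertion.
\end{proof}

\begin{corollary}
	\label{cor:slim}
	Let $G$ be as in Theorem~\ref{thm:inner}.
	Then $G$ is $p$-ab-faithful if and only if all almost pro-$p$-maximal quotients of its open subgroups are slim.
	Moreover, $G(p)$ is ab-faithful if and only if it is slim.
\end{corollary}

\begin{proof}
	Let $N\trianglelefteq H$ be open in $G$, and put $\bar H\coloneqq H/\ker(N\to N(p))$.
	An open subgroup of $\bar H$ and its inverse image in $H$ have the same maximal pro-$p$ quotient.
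	Hence, if $G$ is $p$-ab-faithful, then $\bar H$ is $p$-ab-faithful and therefore slim.
	Conversely, if $h\in H\setminus N$ acts trivially on $N(p)^{\ab}$, then some element of $hN$ centralizes $N(p)$ by Theorem~\ref{thm:inner}, and $\bar H$ is not slim.
	The second assertion is the first one applied to $G(p)$.
\end{proof}

Since ab-faithfulness can be tested in prime degree, the following corollary completes the proof of Theorem~\ref{intro:all}.

\begin{corollary}
	\label{cor:criterion}
	Let $L/F$ be a cyclic field extension of prime degree $\ell$.
	Then $\Gal(L/F)$ acts trivially on $G_L^{\ab}$ if and only if conditions \textup{(i)} and \textup{(ii)} of Theorem~\ref{intro:all}\textup{(3)} hold.
	If they hold and $F(\mu_{\ell^\infty})/F$ is infinite, then $R=1$.
\end{corollary}

\begin{proof}
	We have $G_L^{\ab}=\prod_qG_L(q)^{\ab}$, and the conditions clearly imply that the action on each factor is trivial.
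	Conversely, assume that the action is trivial.
	For $q\ne\ell$, the group $G_F/\ker(G_L\to G_L(q))$ is a semidirect product $G_L(q)\rtimes\Z/\ell\Z$.
	It is a direct product by Burnside's theorem, which gives (i).
	The subgroup $G_L(\ell)$ has index $\ell$ in $G_F(\ell)$ and has the same commutator subgroup.
	If $\theta_\ell\ne1$, then $G_F(\ell)$ is procyclic by Lemma~\ref{lem:nontrivial-orientation}; this gives (ii) and the last assertion.
	If $\theta_\ell=1$, then (ii) follows from Proposition~\ref{prop:center}.
\end{proof}

\section{Ab-faithfulness and moderate extensions}
\label{sec:moderate}

We introduce a cohomological condition that implies $p$-ab-faithfulness and passes to moderate extensions.
From now on, $T$ is the module defined by $\theta_p$.
A \emph{twisted Artin representation} of $G_K$ is a representation $V=V_0\otimes_{\Z_p}T$, where $V_0$ is a finite-dimensional $\Q_p$-representation with open kernel.
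We call $V$ \emph{admissible} if $V\ne0$ and $V^{G_K}=0$.

For a field $L$, put $W(L)\coloneqq H^1(G_L,T)$.
Its torsion subgroup is finite and cyclic.
Indeed, it is zero if $\theta_p=1$, and otherwise it is a quotient of the finite cyclic group $H^0(G_L,T\otimes\Q_p/\Z_p)$.

\begin{definition}
	For a field $K$, consider the following conditions:
	\begin{itemize}[leftmargin=3.5em]
		\item[$\condN$] $H^1(G_K,V)\ne0$ for every admissible representation $V$ of $G_K$.
		\item[$\condF$] $W(L)$ is a faithful $\Z_p[\Gal(L/K)]$-module for every finite Galois extension $L/K$ containing $\mu_p(K^{\mathrm{sep}})$.
	\end{itemize}
\end{definition}

Condition $\condF$ is a twisted relative of the pseudo-$p$-freeness of Jarden--Ritter \cite{JR80}.
Condition $\condN$ passes to finite separable extensions by Shapiro's lemma, since induction preserves admissibility.

\begin{lemma}
	\label{lem:F-implies-N}
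	Let $L/K$ be finite Galois with group $\Delta$, and assume that $W(L)$ is a faithful $\Z_p[\Delta]$-module.
	Then $H^1(G_K,V_0\otimes T)\ne0$ for every nonzero $\Q_p$-representation $V_0$ of $\Delta$.
	In particular, $\condF$ implies $\condN$.
\end{lemma}

\begin{proof}
	Since the torsion of $W(L)$ is finite, $W(L)\otimes\Q_p$ is faithful over the semisimple algebra $\Q_p[\Delta]$.
	It therefore contains every irreducible representation.
	Restriction identifies $H^1(G_K,V_0\otimes T)$ with $(V_0\otimes_{\Z_p}W(L))^\Delta$, which is thus nonzero.
\end{proof}

\begin{lemma}
	\label{lem:N-implies-faithful}
	Let $L/F$ be cyclic of prime degree, and assume that $\Gal(L/F)$ acts trivially on $G_L(p)^{\ab}$.
	Then there is a representation $V_0$ of $\Gal(L/F)$ such that $V=V_0\otimes T$ is admissible and $H^1(G_F,V)=0$.
	In particular, if $K$ satisfies $\condN$, then $G_K$ is $p$-ab-faithful.
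\end{lemma}

\begin{proof}
	Put $\bar G\coloneqq G_F/\ker(G_L\to G_L(p))$.
	By Theorem~\ref{thm:inner}, a generator of $\Gal(L/F)$ lifts to a central element $z$ of $\bar G$.
	If $\theta_p(z)\ne1$, take $V_0=\Q_p$.
	Otherwise, take the augmentation ideal of $\Q_p[\Gal(L/F)]$.
	In both cases $z-1$ is invertible on $V$, so $H^0(\bar G,V)=H^1(\bar G,V)=0$.
	The kernel of $G_F\to\bar G$ acts trivially on $V$ and has no nontrivial pro-$p$ quotient.
	Hence $H^1(G_F,V)=H^1(\bar G,V)=0$.
\end{proof}

The following theorem is modeled on permanence results for Hilbertian fields, such as Weissauer's theorem and the theorem of Bary-Soroker--Fehm--Wiese \cite{BFW16}.

\begin{theorem}
	\label{thm:permanence}
	If $K$ satisfies $\condN$, then so does every moderate extension $M$ of $K$.
	In particular, $G_M$ is $p$-ab-faithful.
\end{theorem}

\begin{proof}
	Put $G\coloneqq G_K$ and $H\coloneqq G_M$.
	It suffices to treat three cases:
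	\begin{enumerate}[(1)]
		\item $H$ is normal in $G$.
		\item $H$ contains a normal subgroup $B$ of $G$ such that $G/B$ has finite rank.
		\item $G=HA$ for a normal subgroup $A$ of $G$ with $[A,A]\subseteq H$.
	\end{enumerate}
	Indeed, if $H$ contains a term of the derived series $(G^{[i]})_i$, then each inclusion $HG^{[i+1]}\subseteq HG^{[i]}$ is of type (3).

	Assume that $H^1(H,V)=0$ for an admissible representation $V=V_0\otimes T$ of $H$.
	Passing to a direct summand, we may assume that $V$ is irreducible.
	Choose an open normal subgroup $N$ of $G$ such that $H\cap N$ acts trivially on $V_0$.
	Then $V$ extends to an admissible representation of $U_0\coloneqq HN$.
	Let $\mathcal U$ be the set of open subgroups between $H$ and $U_0$.

	For $U\in\mathcal U$, we have $H^1(U,V)\ne0$.
	Hence $H$ is not open, and $\mathcal U$ has no minimal element.
	If $U'\subsetneq U$ belong to $\mathcal U$, then $\Ind_{U'}^UV=V\oplus V'$ with $V'$ admissible.
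	Shapiro's lemma and $\condN$ show that
	\begin{equation}
		\label{eq:strict}
		\operatorname{res}\colon H^1(U,V)\to H^1(U',V)\quad\text{is injective and not surjective.}
	\end{equation}

	Let $B\subseteq H$ be normal in $G$.
	For $U\in\mathcal U$, restriction from $U$ to $B$ factors through $H^1(H,V)=0$.
	Thus $H^1(U,V)=H^1(U/B,V^B)$.
	In particular $V^B\ne0$, and irreducibility gives
	\begin{equation}
		\label{eq:inflation}
		V^B=V,\qquad H^1(U,V)=H^1(U/B,V).
	\end{equation}

	In case (1), taking $B=H$ contradicts $V^H=0$.
	In case (2), each $U/B$ is generated by $r$ elements, where $r$ is independent of $U$.
	Hence $\dim H^1(U,V)\le r\dim V$ by \eqref{eq:inflation}, contrary to \eqref{eq:strict}.

	In case (3), the subgroup $B\coloneqq H\cap A$ is normal in $G$, and $U/B=A_U\rtimes(H/B)$ with $A_U\coloneqq(U\cap A)/B$ abelian.
	The space of $A_{U_0}$-invariants of $V$ is $H$-stable, so it is $0$ or $V$.
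	Assume that it is $0$.
	Then $V$ is a sum of nontrivial irreducible representations of the abelian group $A_{U_0}$, so $H^1(A_{U_0},V)=0$.
	This gives $H^1(U_0/B,V)=0$, a contradiction.
	Hence $A_{U_0}$ acts trivially on $V$.
	Since $H^1(H/B,V)=0$, we obtain $H^1(U,V)=\Hom_H(A_U,V)$ for all $U\in\mathcal U$.
	Now $A_U$ is open in $A_{U_0}$ and $V$ is uniquely divisible.
	Thus restriction from $U_0$ to $U$ is bijective, contrary to \eqref{eq:strict}.
\end{proof}

\begin{corollary}
	\label{cor:embedding}
	Assume that all finite split embedding problems over $K$ with elementary abelian $p$-kernel are properly solvable.
	Then $K$ satisfies $\condF$, and $G_M$ is $p$-ab-faithful for every moderate extension $M/K$.
\end{corollary}

\begin{proof}
	Let $L/K$ be finite Galois with group $\Delta$.
	A proper solution for $\F_p[\Delta]^2\rtimes\Delta\to\Delta$ gives, by duality, a submodule $\F_p[\Delta]^2\subseteq H^1(G_L,\F_p)$.
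	Assume that $p^k\lambda$ annihilates $W(L)$, where $\lambda\in\Z_p[\Delta]$ is not divisible by $p$.
	Then $\lambda W(L)$ is torsion, and hence cyclic.
	By formal Hilbert~90, $\lambda H^1(G_L,\F_p)$ is cyclic as well.
	This is impossible, since $\lambda\F_p[\Delta]^2$ has dimension at least two.
	Now apply Lemma~\ref{lem:F-implies-N} and Theorem~\ref{thm:permanence}.
\end{proof}

\section{Ab-faithfulness for valued fields of positive residue characteristic}
\label{sec:valued}

In this section, $(K,v)$ is a nontrivially valued field of residue characteristic $p$, with valuation ring $\cO_K$ and maximal ideal $\fm_K$.
If $\chr K=0$, let $v_0$ be the possibly trivial valuation with ring $\cO_K[1/p]$.
Its value group is $\Gamma_0$, and its residue field $k_0$ has characteristic zero.
The valuation induced by $v$ on $k_0$ has a coarsening $v_p$ of rank one and residue characteristic $p$.
We use the following results of Kuhlmann--Rzepka \cite[Theorem~1.2, Proposition~1.3, and Theorem~1.8]{KR23}.
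\begin{itemize}
	\item If $\chr K=p$, then $(K,v)$ is roughly deeply ramified if and only if $K^p$ is dense in $K$.
	\item If $\chr K=0$, then $(K,v)$ is roughly deeply ramified if and only if the completion of $(k_0,v_p)$ is perfectoid.
	      This means that $v_p$ is not discrete and that Frobenius is surjective on its valuation ring modulo $p$.
	\item If a finite extension of $(K,v)$ is roughly deeply ramified, then so is $(K,v)$.
\end{itemize}

We begin with characteristic $p$.
For value groups that are not $p$-divisible, the next proposition also follows from Corollary~\ref{cor:embedding} and the theorem of Bary-Soroker--T\^an \cite[Theorem~1.1]{BT11}.
A link between scarcity of Artin--Schreier extensions and density of $K^p$ was found by Kuhlmann; see the remarks after \cite[Theorem~1.2]{KR23}.

\begin{proposition}
	\label{prop:char-p}
	If $\chr K=p$ and $K^p$ is not dense in $K$, then $K$ satisfies $\condF$.
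\end{proposition}

\begin{proof}
	Let $L/K$ be finite Galois with group $\Delta$, and assume that $0\ne\lambda\in\Z_p[\Delta]$ annihilates $W(L)$.
	Since $W(L)$ is torsion-free, we may assume that $p\nmid\lambda$.
	Then $\lambda$ annihilates the quotient $H^1(G_L,\F_p)=L/\{y^p-y:y\in L\}$ of $W(L)$.
	By linear independence of automorphisms, $\lambda L$ is a nonzero $K$-subspace of $L$.
	Fix $0\ne a\in\lambda L$.
	For every $x\in K^\times$, we can choose $y_x\in L$ with $y_x^p-y_x=ax$.

	Let $w$ be any extension of $v$ to $L$.
	If $w(ax)<0$, then $w(y_x)=w(ax)/p$, and
	\begin{equation*}
		w\Bigl(\frac{y_x^p}{ax}-1\Bigr)=-\Bigl(1-\frac1p\Bigr)w(ax).
	\end{equation*}
	Fix $u\in K^\times$ and put $z_x\coloneqq y_{ux}/y_x$.
	It follows that $z_x^p\to u$ with respect to every $w$ as $v(x)\to-\infty$.
	Choose $b\in L$ with $\Tr_{L/K}(b)=1$.
	Then
	\begin{equation*}
		\Tr_{L/K}(bz_x)^p=\sum_{\sigma\in\Delta}\sigma(b)^p\sigma(z_x^p)\longrightarrow u\sum_{\sigma\in\Delta}\sigma(b)^p=u.
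	\end{equation*}
	Hence $K^p$ is dense in $K$, a contradiction.
\end{proof}

For a field $L$ of characteristic zero, put $J(L)\coloneqq\varprojlim_nL^\times/L^{\times p^n}$.
Let $L/K$ be finite Galois with group $\Delta$.
An element of $\Z_p[\Delta]$ annihilates $J(L)$ if and only if it annihilates every $L^\times/L^{\times p^n}$.
If $\mu_p\subset L$, Kummer theory gives
\begin{equation}
	\label{eq:kummer}
	W(L)\simeq J(L)\otimes\omega^{-1},
\end{equation}
so $W(L)$ is a faithful $\Z_p[\Delta]$-module if and only if $J(L)$ is.

For discrete valuations, Yamaguchi's argument \cite[Section~3]{Yam26} rests on the absence of infinitely $p$-divisible principal units.
Such units may exist for other valuations.
We show that they are numerous enough to destroy faithfulness only when the field is perfectoid.
A different criterion for perfectoid fields, in terms of the tilt, is given in \cite{SK22}.

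\begin{proposition}
	\label{prop:perfectoid}
	Let $K$ be complete, of rank one, and of characteristic zero.
	Let $L/K$ be finite Galois with group $\Delta$.
	If $J(L)$ is not a faithful $\Z_p[\Delta]$-module, then $K$ is perfectoid.
\end{proposition}

\begin{proof}
	We regard $v$ as a real valuation on $L$.
	The annihilator of $J(L)$ is a nonzero two-sided ideal, so it contains a nonzero multiple of an idempotent of $\Q_p[\Delta]$.
	Thus it contains an element $\lambda=\sum\lambda_\sigma\sigma\ne0$ with $\lambda^2=c\lambda$, where $c$ is a power of $p$.
	The group $U\coloneqq1+\fm_L$ is a $\Z_p[\Delta]$-module; write $\lambda(x)\coloneqq\prod_\sigma\sigma(x)^{\lambda_\sigma}$ for $x\in U$.
	A $p$-power root in $L$ of an element of $U$ lies in $U$.
	Hence
	\begin{equation}
		\label{eq:divisible}
		\lambda(U)\subseteq U^{p^n}\qquad\text{for every }n\ge1.
	\end{equation}

	We first show that $\inf_{x\in U}v(\lambda(x)-1)=0$.
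	Choose $a\in p^2\cO_L$ with $\sum\lambda_\sigma\sigma(a)\ne0$.
	Then $y\coloneqq\lambda(\exp a)$ has nonzero logarithm, so $y^c\ne1$.
	By \eqref{eq:divisible}, we have $y=y_n^{p^n}$ with $y_n\in U$, and $\lambda(y_n)^{p^n}=\lambda(y)=y^c$.
	Every $x\in U$ satisfies
	\begin{equation*}
		v(x^p-1)\ge v(x-1)+\min\{v(x-1),v(p)\}.
	\end{equation*}
	If the infimum were $\gamma>0$, we would obtain $v(y^c-1)\ge n\min\{\gamma,v(p)\}$ for all $n$, which is absurd.
	In particular, $v$ is not discrete, and $v(K^\times)$ is dense in $\mathbb R$.

	Next, choose $\xi\in\fm_L$ with $v(\lambda(1+\xi)-1)<v(p)$, and expand
	\begin{equation*}
		f(X)\coloneqq\prod_{\sigma\in\Delta}(1+\sigma(\xi)X)^{\lambda_\sigma}=1+\sum_{i\ge1}a_iX^i.
	\end{equation*}
	We have $v(a_i)\ge iv(\xi)$, and $f(t)=\lambda(1+t\xi)$ for $t\in\cO_K$.
	Thus the set of indices $i$ with $v(a_i)<v(p)$ is finite and nonempty.
	By density, there is $t\in\fm_K$ such that the values $v(a_it^i)$ for these indices are distinct and less than $v(p)$.
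	Let $b\coloneqq a_jt^j$ be the term of smallest value.
	Choose $0<\varepsilon\le v(p)-v(b)$ such that $v(a_it^i)\ge v(b)+\varepsilon$ for all $i\ne j$.
	Write $\equiv$ for congruence modulo the ideal $\{x\in\cO_L:v(x)\ge\varepsilon\}$, which contains $p$.
	Then
	\begin{equation*}
		(f(tu)-1)/b\equiv u^j\qquad(u\in\cO_K^\times).
	\end{equation*}

	Write $j[L:K]=p^km$ with $p\nmid m$, and put $q\coloneqq p^{k+1}$.
	By \eqref{eq:divisible}, we have $f(tu)=(1+\eta_u)^q$ for some $\eta_u\in\fm_L$.
	Since $(1+\eta_u)^q-1-\eta_u^q\in p\cO_L$ and $v(p/b)\ge\varepsilon$, we obtain $\eta_u^q/b\equiv u^j$.
	Hence $u^j\equiv(\eta_u/\eta_1)^q$.
	Put $c_u\coloneqq N_{L/K}(\eta_u/\eta_1)\in\cO_K^\times$.
	Taking norms gives $u^{p^km}\equiv c_u^{p^{k+1}}$, that is, $(u^m-c_u^p)^{p^k}\equiv0$.
	Therefore
	\begin{equation*}
		v(u^m-c_u^p)\ge\varepsilon/p^k\qquad\text{for every }u\in\cO_K^\times.
	\end{equation*}

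	Finally, choose $\varpi\in K$ with $0<pv(\varpi)\le\varepsilon/p^k$.
	The ring $\cO_K/\varpi^p\cO_K$ has characteristic $p$, so its $p$-th powers form a subring.
	This subring contains $u^m$ and $u^{\pm p}$ for every unit $u$, and hence every unit.
	Since a local ring is generated by its units, every $x\in\cO_K$ has the form $x_0^p+\varpi^px'$ with $x_0,x'\in\cO_K$.
	Iterating until $\varpi^{pr}\in p\cO_K$, we find
	\begin{equation*}
		x\in\sum_{i<r}(\varpi^ix_i)^p+p\cO_K=\Bigl(\sum_{i<r}\varpi^ix_i\Bigr)^p+p\cO_K.
	\end{equation*}
	Thus $K$ is perfectoid.
\end{proof}

\begin{lemma}
	\label{lem:global}
	Assume that $\chr K=0$ and that $(K,v)$ is not roughly deeply ramified.
	Let $L/K$ be a finite Galois extension with group $\Delta$ that is unramified at $v_0$.
	Then $J(L)$ is a faithful $\Z_p[\Delta]$-module.
\end{lemma}

\begin{proof}
	Let $D$ be a subgroup of $\Delta$.
	A $\Z_p[\Delta]$-module induced from a faithful $\Z_p[D]$-module is faithful, since $\Z_p[\Delta]$ is free over $\Z_p[D]$.
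	Assume that $\lambda\in\Z_p[\Delta]$ annihilates $J(L)$.

	Assume first that $v$ has rank one, and let $w$ run over its extensions to $L$.
	The subgroup of $p^n$-th powers is open in $\widehat L_w^\times$.
	By weak approximation, $L^\times/L^{\times p^n}$ maps onto $\prod_w\widehat L_w^\times/\widehat L_w^{\times p^n}$.
	Hence $\lambda$ annihilates $\prod_wJ(\widehat L_w)$.
	This module is induced from the module $J(\widehat L_w)$ over the decomposition group $\Gal(\widehat L_w/\widehat K)$.
	By Proposition~\ref{prop:perfectoid}, we obtain $\lambda=0$.

	In general, let $w$ run over the extensions of $v_0$ to $L$, with residue fields $\kappa(w)$, and let $A$ be the intersection of their valuation rings.
	The map $A\to\prod_w\kappa(w)$ is surjective \cite[Theorem~3.2.7]{EP05}, and an element with nonzero residues is a unit.
	We thus have $\Delta$-equivariant maps
	\begin{equation*}
		L^\times/L^{\times p^n}\hookleftarrow A^\times/A^{\times p^n}\twoheadrightarrow\prod_w\kappa(w)^\times/\kappa(w)^{\times p^n}.
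	\end{equation*}
	Hence $\lambda$ annihilates $\prod_wJ(\kappa(w))$, which is induced from $J(\kappa(w))$.
	Since $w$ is unramified, its decomposition group is $\Gal(\kappa(w)/k_0)$.
	The rank-one case, applied to $(k_0,v_p)$, gives $\lambda=0$.
\end{proof}

\begin{corollary}
	\label{cor:valued-moderate}
	Assume that $(K,v)$ is not roughly deeply ramified and that $\Gamma_0$ is divisible.
	Then $K$ satisfies $\condF$, and $G_M$ is $p$-ab-faithful for every moderate extension $M/K$.
\end{corollary}

\begin{proof}
	If $\chr K=p$, then $\condF$ holds by Proposition~\ref{prop:char-p}.
	If $\chr K=0$, every finite Galois extension is unramified at $v_0$, because $\Gamma_0$ is divisible and $\chr k_0=0$.
	Hence $\condF$ follows from Lemma~\ref{lem:global} and \eqref{eq:kummer}.
	Now apply Lemma~\ref{lem:F-implies-N} and Theorem~\ref{thm:permanence}.
\end{proof}

\begin{theorem}
	\label{thm:valued}
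	Assume that $(K,v)$ is not roughly deeply ramified.
	If $K(\mu_{\ell^\infty})/K$ is infinite for every prime $\ell$ with $\Gamma_0\ne\ell\Gamma_0$, then $G_K$ is ab-faithful.
	If this condition fails and $v$ is Henselian, then $G_K$ is not slim.
\end{theorem}

\begin{proof}
	By Corollary~\ref{cor:valued-moderate}, we may assume that $\chr K=0$.
	Assume first that the condition holds.
	Let $F/K$ be finite, and let $L/F$ be a cyclic extension of prime degree $\ell$ such that $\Gal(L/F)$ acts trivially on $G_L^{\ab}$.
	Extend $v$, and with it $v_0$, to $F$.
	Then $(F,v)$ is not roughly deeply ramified.
	Since $v_0$ has residue characteristic zero, all cyclotomic extensions of $F$ are unramified at $v_0$.

	Assume that $L/F$ is unramified at $v_0$.
	Then so is $L(\mu_p)/F$.
	By Lemma~\ref{lem:global}, \eqref{eq:kummer}, and Lemma~\ref{lem:F-implies-N}, we have $H^1(G_F,V_0\otimes T)\ne0$ for every nonzero representation $V_0$ of $\Gal(L/F)$.
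	This contradicts Lemma~\ref{lem:N-implies-faithful}.

	Hence $L/F$ has ramification index $\ell$ at $v_0$.
	Thus $\Gamma_0$ has finite index divisible by $\ell$ in a torsion-free abelian group, and $\Gamma_0\ne\ell\Gamma_0$.
	By assumption, $F(\mu_{\ell^\infty})/F$ is infinite, so it contains a cyclic extension of $F$ of degree $\ell$.
	By Corollary~\ref{cor:criterion}, the group $G_F(\ell)$ is procyclic, and $L$ is the only such extension.
	Therefore $L/F$ is unramified at $v_0$, a contradiction.
	This proves ab-faithfulness.

	Finally, assume that $v$ is Henselian.
	Then so is its coarsening $v_0$.
	The inertia group of $v_0$ is normal in $G_K$, and it is $G_K$-equivariantly isomorphic to $\Hom(\Gamma_0\otimes\Q/\Z,\mu)$, where $\mu$ is the group of all roots of unity \cite[Chapter~II, \S9]{Neu99}.
	If $\Gamma_0\ne\ell\Gamma_0$, its $\ell$-primary part is nontrivial and centralizes $G_{K(\mu_{\ell^\infty})}$.
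	If the latter subgroup is open, then $G_K$ is not slim.
\end{proof}

The last paragraph also shows that, for Henselian fields, the divisibility of $\Gamma_0$ is necessary in Corollary~\ref{cor:valued-moderate}.
Without it, the inertia group of $v_0$ is a nontrivial abelian normal subgroup of $G_K$.

\begin{example}
	\label{ex:fields}
	\leavevmode
	\begin{enumerate}[(1)]
		\item Assume that $v$ has rank one or that $\chr K=p$.
		      Corollary~\ref{cor:valued-moderate} applies whenever the value group is not $p$-divisible or the residue field is imperfect.
		      Besides all discretely valued fields of residue characteristic $p$, this covers every subfield of the maximal tame extension of $\Q_p$, and the completion of $\mathbb C_p(t)$ for the Gauss norm.
		\item The group $G_M$ is $p$-ab-faithful for every Galois extension $M$ of $\Q_p$, such as $\Q_p^{\ab}$.
		      The same holds for every subextension of a $p$-adic Lie extension of $\Q_p$, such as $\Q_p(p^{1/p^\infty})$.
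		      Both of these examples are deeply ramified.
		\item Let $K$ be a higher local field of dimension $n\ge1$, with its valuation of rank $n$.
		      It is not roughly deeply ramified: the value group is $\Z^n$, and $v_p$ is discrete if $\chr K=0$.
		      Each finite extension of $K$ contains only finitely many $\ell$-power roots of unity, for every prime $\ell$ \cite[proof of Theorem~4.2]{Yam26}.
		      Hence Theorem~\ref{thm:valued} recovers the ab-faithfulness of $G_K$.
	\end{enumerate}
\end{example}

\section{Failure of ab-faithfulness for deeply ramified fields}
\label{sec:counterexample}

Theorem~\ref{intro:all} applies to deeply ramified fields as to any others.
For these fields, however, ab-faithfulness is not determined by the residue field, the value group, and slimness.

\begin{proposition}
	\label{prop:counterexample}
	There are deeply ramified algebraic extensions $K_1\subset K_2$ of $\Q_p$ with the same residue field and the same value group such that $G_{K_1}$ is $p$-ab-faithful, while $G_{K_2}$ is slim and not ab-faithful.
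\end{proposition}

\begin{proof}
	Let $I$ and $P$ be the inertia and wild inertia subgroups of $G_{\Q_p(\mu_{p^\infty})}$.
	Then $I/P\simeq\prod_{\ell\ne p}\Z_\ell$.
	The group $P$ is free pro-$p$, since it is a pro-$p$ subgroup of the inertia group of $\Q_p$, which has cohomological dimension one.
	Fix a prime $\ell\ne p$, and let $G_1\subset I$ be the inverse image of the factor $\Z_\ell$.
	Thus $G_1=P\rtimes C$ with $C\simeq\Z_\ell$.
	The subgroup $G_1$ is normal in $G_{\Q_p}$, so it is $p$-ab-faithful by Corollary~\ref{cor:valued-moderate}.

	Put $X\coloneqq P/\Phi(P)$.
	By Burnside's theorem, the kernel of the action of $C$ on $X$ is central in $G_1$, and hence trivial.
	Since $\ell\ne p$, surjections of profinite $\F_p[[C]]$-modules split.
	We may therefore write $X=X_0\times Y$ as $C$-modules, where $C^\ell$ acts trivially on $X_0$ and the coinvariants $Y_{C^\ell}$ vanish.
	Every nontrivial subgroup of $C$ meets $C^\ell$ nontrivially, so $C$ acts faithfully on $Y$.
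	In particular, $Y$ is infinite.

	By compactness and Zorn's lemma, there is a minimal $C$-stable subgroup $P_2$ of $P$ that maps onto $Y$.
	The surjection $P_2/\Phi(P_2)\to Y$ splits, so it is an isomorphism by minimality.
	Put $G_2\coloneqq P_2\rtimes C$ and $N\coloneqq P_2\rtimes C^\ell$.
	Since $Y_{C^\ell}=0$, we have $N^{\ab}=C^\ell$, on which $G_2/N$ acts trivially.
	Thus $G_2$ is not ab-faithful.

	Next, let $Z$ be the centralizer in $G_2$ of an open normal subgroup.
	The group $P_2$ is free pro-$p$ of infinite rank, so it is slim, and $Z\cap P_2=1$.
	Since $Z$ and $P_2$ are normal, they commute.
	Hence the image of $Z$ in $C$ acts trivially on $Y$, which gives $Z\subseteq P_2$ and $Z=1$.
	Thus $G_2$ is slim.

	Finally, let $K_i$ be the fixed field of $G_i$.
	Both fields are algebraic over $\Q_p(\mu_{p^\infty})$, and hence deeply ramified \cite[Theorem~1.5]{KR23}.
	The field $K_1$ has algebraically closed residue field and $p$-divisible value group.
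	Since $PG_2=G_1$, every finite subextension of $K_2/K_1$ has $p$-power degree.
	Hence the residue fields and the value groups agree.
\end{proof}

\end{document}
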